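# Globally optimal evaporation of a trapped Bose gas in fixed time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fixed-duration optimization of evaporative cooling in the standard kinetic model of a nondegenerate gas. The solution is a single forward sweep. At each instant the controls minimize the atom loss per unit of cooling, with the loss rate increased by a "price of time" that obeys a scalar Riccati equation. We prove that every such sweep is a global optimum in two settings: deep traps with one-, two- and three-body loss under a convexity condition that common hardware satisfies, and arbitrary hardware limited by background and two-body loss. Conversely, under a mild condition, every optimal protocol is a sweep. We also bound the shortfall of imperfect ramps, optimize the loading time jointly with evaporation, and obtain the efficiency–time curve of a vacuum-limited harmonic trap in closed form.

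## I. Introduction

Evaporation usually takes most of the time needed to make a Bose-Einstein condensate (BEC), and shortening it costs atoms. A useful figure of merit is therefore a curve: the largest fraction of the laser-cooled atoms that can be brought to degeneracy in a given time.

Geng *et al.* [1] recently explored this curve for sodium in a hybrid magnetic and optical trap [2], obtaining $4.2\times10^6$ condensed atoms in 12 s and $9.2\times10^5$ in 7 s. They tuned 53 parameters in correlated groups, and exchanged time between stages until the stages' Lagrange multipliers agreed. That test identifies a stationary point within a chosen family of ramps. It does not exclude a better sequence, and it must be repeated for each duration. They left the joint optimization of evaporation and magneto-optical trap (MOT) loading for future work.

Other closed-loop optimizers [3–5] likewise give no bound on their distance from the optimum. Model-based work builds on the kinetic theory of Luiten, Reynolds and Walraven [6]. One approach maximizes the instantaneous cooling efficiency [7–9], which leaves no control over the duration. Another uses a restricted family of ramps, typically with a constant ratio $\eta$ of trap depth to temperature [10–12]; Ref. [11] does so under a time limit.

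The closest analytic work is that of Nuske, Tiesinga and Mathey [13], who treated fixed-duration Feshbach cooling of a homogeneous gas. They reduced the Euler–Lagrange equations to a one-parameter family of candidates, which they compared numerically and by local expansion.

Here we replace the multiparameter search by an initial-value problem with one free number, and prove that its solutions are optimal among *all* time-dependent controls. The key step is to measure progress by the single-particle entropy. At fixed entropy and trap setting, every rate is a power of the atom number, whatever the shape of the trap. Our tools are classical: sufficiency through convexity [14], the logarithmic variables of geometric programming [15], and the maximum principle [16]. To our knowledge, the resulting solution and its global optimality are new. All results are statements about the model, and we report no measurements or simulations.

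Section II sets out the model and Sec. III defines the sweep. Section IV proves optimality and derives its consequences, and Sec. V concludes.

## II. System description

### A. State of the cloud

We set $k_B=1$ and consider $N$ atoms at temperature $T$. The trap has single-particle partition function $\zeta(T)$ and mean energy $aT$, measured from its bottom. Thus $a=3$ for a harmonic trap and $a=9/2$ for a quadrupole, while in a hybrid trap $a$ varies with $T$. Our state variables are

$$x=\ln N,\qquad \xi=-\ln\zeta-a .$$

Since $-\xi$ is the entropy of a single trapped atom, adiabatic changes of the trap, including transfer into an optical dimple, leave both variables fixed. The peak phase-space density is $Ne^{\xi+a}$ and the entropy per atom is $s=1-\xi-x$. Removing atoms of energy $\epsilon$ at a rate $\gamma$ per atom contributes $(\epsilon/T-a)\gamma$ to $\dot\xi$.

### B. Collision and loss rates

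Let $\Gamma_{\rm el}=n_0\sigma\sqrt{8T/\pi m}$, with $n_0$ the peak density and $\sigma$ the cross section, and define $w=\eta-a-1$. In the deep-trap limit of Ref. [6], atoms evaporate at the rate $\Gamma_{\rm el}we^{-\eta}$ and carry away energy $(\eta+1-1/w)T$. For $a=3$ these are the expressions used in Ref. [11]. The evaporation rate $\Gamma_{\rm ev}$ and its contribution $A$ to $\dot\xi$ are therefore

$$\Gamma_{\rm ev}=KNwe^{-w},\qquad A=G\,\Gamma_{\rm ev}=KN(w^2+2w-1)e^{-w},\tag{1}$$

where

$$G=w+2-\frac1w,\qquad K=\frac{m\sigma T^2e^{\xi-1}}{\pi^2\hbar^3}.$$

We use this law for $2\le w\le w_+$. The Appendix treats shallow cuts, where spilling matters.

Each $k$-body process adds a loss rate $\Gamma_k\ge0$ and a heating rate $B_k\ge0$. Background collisions, Majorana loss and photon scattering have $k=1$. The equations of motion are

$$-\dot x=\Gamma\equiv\Gamma_{\rm ev}+\sum_{k=1}^3\Gamma_k,\qquad \dot\xi=v\equiv A-\sum_{k=1}^3B_k.\tag{2}$$

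The setting $u$ of the depth and all other controls lies in a compact set $U$. At fixed $(\xi,u)$,

$$\Gamma_{\rm ev},\,A\propto N,\qquad \Gamma_k,\,B_k\propto N^{k-1}.\tag{3}$$

The coefficients are bounded and continuously differentiable in $(\xi,u)$, and $\Gamma_1$ is at least the background rate, which is positive.

A *protocol* is any measurable $u(t)$. It starts from $(N_0,\xi_0)$ and ends on first reaching $\xi_f>\xi_0$, which specifies a temperature in the final trap. Its duration is $t_f$ and its yield is $N_f$. We seek $N_{\max}(t)$, the supremum of the yields with $t_f\le t$. A target phase-space density is treated in Sec. IV D.

### C. Trap hardware

We consider two classes of hardware.

*Vacuum-limited hardware (V)* – Here $\Gamma_1$ is constant and $B_1=\Gamma_3=B_3=0$. The available trap shapes and the evaporation law are arbitrary, subject to Eq. (3).

*Log-convex hardware (C)* – Here Eq. (1) holds and $U$ is convex, with $w$ as one coordinate. At each $\xi$, the functions $1/A$, $\Gamma_k/A$ and $B_k/A$ are log-convex in $u$ or vanish identically.

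Both $1/G$ and $e^w/(w^2+2w-1)$ are log-convex, because $G$ is positive and concave and the quadratic has real roots. Condition (C) therefore holds in each of the following cases.

1. **A trap of any shape that follows any prescribed path in $\xi$, with adjustable depth.** Only Eq. (1) then depends on $u=w$. This covers a hybrid transfer performed with an rf knife.
2. **A power-law trap with adjustable depth and strength.** The coefficients are sums of powers of the strength, and we use its logarithm as the second coordinate.
3. **A harmonic optical trap whose frequency scales as (depth)$^\nu$, with $0\le\nu\le1/2$.** At fixed $\xi$ we have $T\propto\eta^{\nu/(1-\nu)}$, $K\propto T^2$ and $n_0\propto NT^{3/2}$, and photon heating scales as $\eta$. Each ratio is thus a sum of terms $\eta^je^w/(w^2+2w-1)$ with $j\le1$. The logarithm of such a term has second derivative at least $(w+1+\sqrt2)^{-2}-\eta^{-2}$, which is positive because $\eta=w+4$.

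The proofs of Theorems 1 and 2 are pointwise in $\xi$, so they also allow different stages within one class to be concatenated.

## III. System operation

### A. The sweep

For a price $q\ge0$ and a setting with $v>0$, define

$$h=\frac{\Gamma+q}{v},\qquad \Lambda_k=\Gamma_k+hB_k.$$

A *sweep* is a protocol with $v$ bounded away from zero, together with a bounded $q(t)\ge0$, that obeys two rules:

$$u(t)\ \text{minimizes } h \text{ among the settings with } v>0,\tag{4}$$

$$\dot q=q\,(q+\Lambda_1-\Lambda_3).\tag{5}$$

These rules involve only the present state. They are integrated once, forward in time, and their only free datum is $q_0=q(0)$. The choice $q_0=0$ maximizes $-\dot s/\Gamma$ and recovers the instantaneous optimization of Refs. [7–9].

The definition of $h$ can be rearranged as

$$hA-\Gamma_{\rm ev}=q+\Lambda_1+\Lambda_2+\Lambda_3.\tag{6}$$

Combining this with Eq. (3) gives

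$$v\,\partial_xh=\Gamma_{\rm ev}-hA+\Lambda_2+2\Lambda_3=-(q+\Lambda_1-\Lambda_3).\tag{7}$$

### B. Trap depth and compression

Suppose that Eq. (1) holds and that the depth can be set independently. Then $v\,\partial_wh=KNe^{-w}[1-w+h(w^2-3)]$. Eliminating $h$ with Eq. (6) yields

$$\partial_wh=\frac Av\,\frac{G'}{G^2}\,(R-1),\qquad R=\frac{q+\sum_k\Lambda_k}{\Gamma_{\rm el}e^{-\eta}}\;\frac{w^2-3}{w^2+1}.\tag{8}$$

An interior minimum therefore has $h=(w-1)/(w^2-3)$ and $R=1$, so that

$$\boxed{\;\Gamma_{\rm el}\,e^{-\eta}\,\frac{w^2+1}{w^2-3}=q+\Lambda_1+\Lambda_2+\Lambda_3\;}\tag{9}$$

in a trap of any shape.

Now take a power-law trap with only background and three-body loss. Compression at fixed $\xi$ scales $K$ as $T^2$ and the three-body terms as $T^3$, which gives $v\,\partial_{\ln T}h=\Lambda_3-2(q+\Gamma_1)$. The trap should be compressed until $\Lambda_3=2(q+\Gamma_1)$ or the hardware limit is reached.

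## IV. Optimization

We compare a reference protocol, marked by stars, with an arbitrary competitor. The reference has $v>0$, so its variables can be regarded as functions of $\xi$. We write $\lambda=q(t_f^*)$ for its final price.

The competitor may heat the cloud, so we follow its running maximum $\Xi(t)=\max_{t'\le t}\xi(t')$. At almost every time, either $\dot\Xi=0$, or $\Xi=\xi$ and $\dot\Xi=v>0$.

### A. Log-convex hardware

The following theorem does not assume rule (4), so it also applies to imperfect ramps.

**Theorem 1.** *Assume (C). Let the reference have $v$ bounded away from zero and a bounded price $q\ge0$ obeying Eq. (5). Define*

$$p(t)=\exp\int_t^{t_f^*}(q+\Lambda_1-\Lambda_3)\,dt',$$

$$b(w)=\frac1{G(w)}-\frac1{G(w^*)}+\frac{G'(w^*)}{G(w^*)^2}(w-w^*)\ \ge0,$$

$$d(\xi)=\max_{u\in U}\big[-\nabla_uh^*\cdot(u-u^*)-b(w)\big].$$

*Then every protocol satisfies*

$$\ln\frac{N_f}{N_f^*}\le\lambda t_f^*\ln\frac{t_f}{t_f^*}+\Delta,\qquad \Delta=\int_{\xi_0}^{\xi_f}p\,d(\xi)\,d\xi.\tag{10}$$

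*For a sweep $\Delta=0$, and hence $N_f^*=N_{\max}(t_f^*)$.*

*Proof.* Fix $\xi$ and let $\rho=\sum_kB_k/A$. By (C) and Eq. (3), $\rho$ is jointly log-convex in $(x,u)$ or zero. The region $v>0$ is $\rho<1$, which is convex. In this region the time and the loss per unit of $\xi$ are

$$\tau=\frac1v=\frac1A\sum_{j\ge0}\rho^j,\qquad L=\frac\Gamma v=\Big(\frac1G+\sum_k\frac{\Gamma_k}A\Big)\sum_{j\ge0}\rho^j.$$

Sums and products preserve log-convexity, so $\tau$, $L$ and $L-1/G$ are all log-convex in $(x,u)$.

Let $c=t_f^*/t_f$ and $\delta=(x-x^*,u-u^*)$. Convexity of $L-1/G$ gives the first inequality below. The bound $y\ge1+\ln y$ and convexity of $\ln\tau$ give the second:

$$L\ge L^*+\nabla L^*\!\cdot\delta+b,\qquad c\tau\ge\tau^*(1+\ln c)+\nabla\tau^*\!\cdot\delta.$$

Equation (5) gives $pq=\lambda$, so $ph=pL+\lambda\tau$. Equation (7) gives $p'\equiv dp/d\xi=\partial_x(pL+\lambda\tau)^*$. Adding the two inequalities with weights $p$ and $\lambda$, we find

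$$pL+\lambda c\tau\ge pL^*+\lambda(1+\ln c)\tau^*+p'(x-x^*)-p\,d.\tag{11}$$

Along the competitor, define the Lipschitz function

$$\Phi=p(\Xi)\,[x-x^*(\Xi)]+\lambda(1+\ln c)\,t^*(\Xi)-\lambda ct-\int_{\xi_0}^{\Xi}p\,d(\xi)\,d\xi.$$

When $\dot\Xi=0$, we have $\dot\Phi=-p\Gamma-\lambda c\le0$. Otherwise $\dot\Phi/v$ equals the right side of Eq. (11) minus its left side, so again $\dot\Phi\le0$. Initially $\Phi=0$, and finally $\Phi=\ln(N_f/N_f^*)+\lambda t_f^*\ln c-\Delta$. This proves Eq. (10).

For a sweep, rule (4) and convexity of $U$ imply $\nabla_uh^*\cdot(u-u^*)\ge0$. Hence $d=0$. ∎

*Imperfect ramps* – Suppose that only the depth is varied. Put $e=(A/v)(R-1)$, evaluated on the reference, and assume $e\ge-1$. Concavity gives $G(w)\le y\equiv G+G'(w-w^*)$, where $G$ and $G'$ without arguments are taken at $w^*$. By Eq. (8),

$$d\le\max_{y>0}\Big[\frac{2+e}G-\frac{(1+e)y}{G^2}-\frac1y\Big]=\frac{(\sqrt{1+e}-1)^2}{G}.$$

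Errors in the depth rule thus enter only at second order. For example, without heating, satisfying Eq. (9) to within 20% guarantees $\Delta\le0.012\int p\,\Gamma_{\rm ev}\,dt$.

### B. Vacuum-limited hardware

When background and two-body loss dominate, no convexity is needed. The trap may be reshaped freely, and the depth may be tied to the other controls in any way.

**Theorem 2.** *Assume (V), and let the reference be a sweep. Then every protocol satisfies*

$$\frac{N_f^*}{N_f}\ge1+\frac{\lambda}{\Gamma_1}\Big[1-e^{\Gamma_1(t_f-t_f^*)}\Big].\tag{12}$$

*In particular, $N_f^*=N_{\max}(t_f^*)$.*

*Proof.* Write $\Gamma=\Gamma_1+N\alpha(\xi,u)$ and $v=N\beta(\xi,u)$, where $\alpha\ge0$. On the sweep, define $S=(q+\Gamma_1)/N^*$. Equation (5) reads $\dot q=q(q+\Gamma_1)$, so $\dot S/S=q+\Gamma=h^*v$. Therefore

$$dS/d\xi=h^*S.\tag{13}$$

Rule (4) states that $\alpha+S\ge h^*\beta$ for every setting, with equality on the sweep. This inequality does not involve the competitor's atom number. Now set

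$$\Psi=e^{-\Gamma_1t}\Big[\frac1{N\,S(\Xi)}-\frac1{\Gamma_1}\Big].$$

Its derivative is

$$\dot\Psi=\frac{e^{-\Gamma_1t}}{S}\Big[\alpha+S-h^*\frac{\dot\Xi}{N}\Big]\ge0,$$

because $\dot\Xi/N$ is either $0$ or $\beta$. On the sweep, $\Psi$ is constant. Both protocols start with the same $\Psi$, and comparing their final values gives Eq. (12). ∎

### C. Constrained optimization

We next show that no optimum is missed by considering only sweeps. Fix a time limit $t$, and suppose that some protocol with $t_f<t$ has yield $N_1$. We assume:

(M) For $N_1\le N\le N_0$ and $\xi\le\xi_f$, every setting that maximizes $v$ has $v>0$ and $\partial_xv>0$.

In words, the fastest setting cools the cloud, and cools it faster when there are more atoms. Explicitly, $A$ must exceed both $B_1+B_2+B_3$ and $B_2+2B_3$ at that setting.

**Theorem 3.** *Assume (M).*

*(a) For any hardware, every protocol attaining $N_{\max}(t)$ is a sweep, except that $q$ may diverge at the final instant.*

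*(b) Under (C), $N_{\max}(t)$ is attained by a sweep with bounded $q$. If $\lambda>0$, its duration is exactly $t$.*

*Proof.* (a) Since $N$ only decreases, we may relax the end condition to $\xi\ge\xi_f$. The maximum principle [16] then supplies a constant $\lambda\ge0$ and Lipschitz functions $(p,r)$, never both zero, with these properties:

- The setting maximizes $rv-p\Gamma$, and the maximum equals $\lambda$.
- $\dot p=p\,\partial_x\Gamma-r\,\partial_xv$.
- $p(t_f)\ge0$, $r(t_f)\ge0$ and $\lambda(t-t_f)=0$.

Wherever $p\ge0$ we have $r\ne0$. Otherwise $\lambda=\max(-p\Gamma)\ge0$ would force $p=0$ as well. Let $[t_0,t_f]$ be the largest final interval on which $p\ge0$. By continuity, $r>0$ on it.

Suppose that $p$ vanishes at some $t'$ in this interval. Then $\lambda=r\max v>0$. By compactness, the settings used near $t'$ lie close to the maximizers of $v$, so (M) gives $\dot p<0$ near $t'$. This is possible only if $t'=t_f$, and then $p>0$ just before $t_f$. It follows that $t_0=0$ and that $p>0$ on $[0,t_f)$.

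The identity $rv=\lambda+p\Gamma$ now bounds $v$ away from zero. With $q=\lambda/p$, the maximum condition is rule (4), and the minimum of $h$ is $r/p$. By Eq. (7), the equation for $p$ gives Eq. (5).

(b) Allow time-sharing, so that the velocities form a compact convex set. Filippov's existence theorem [16] gives an optimum. The argument in (a) applies to it, and shows that all settings being mixed minimize the convex function $pL+\lambda\tau$.

If $\lambda>0$, both $L$ and $\tau$ must be affine on the segment joining two such settings. A positive affine function that is log-convex is constant. The settings thus have identical rates, and any one of them can replace the mixture. If $\lambda=0$, they have the same $L$, and the fastest gives the same $x(\xi)$ no later. Hence an ordinary protocol is optimal, and (a) applies.

Finally, suppose that $p(t_f)=0$. Then $\lambda>0$ and $t_f=t$. The proof of Theorem 1 uses only $p\ge0$, the equation for $p'$, and minimality of $pL+\lambda\tau$. Applied with $c=1$, it shows that every protocol lasts at least $t$, contrary to assumption. So $p(t_f)>0$ and $q$ is bounded. ∎

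Under (C) and (M), Eq. (10) supplies a supporting line at each duration. Consequently **$\ln N_{\max}$ is concave in $\ln t$**, with slope $\lambda t$ wherever it is differentiable. The final price $\lambda$ is the Lagrange multiplier of Ref. [1] for the cost $-\ln N_f$. Its value at one duration bounds the yield at every other duration.

### D. Condensation threshold and MOT loading

*Fixed phase-space density* – In a harmonic final trap, a target phase-space density corresponds to a fixed entropy $s_c$. Assume (C) or (V). Suppose that a sweep ends at $s_c$, has largest price $q_{\max}$, and satisfies

$$s^*(t)-s_c>q_{\max}(t_f^*-t)\qquad\text{for }t<t_f^*.\tag{14}$$

Then no protocol reaches $s_c$ within the time $t_f^*$ with more than $N_f^*$ atoms.

To prove this, consider a competitor with $\Xi<\xi_f$ at a time no later than $t_f^*$. The portion of the sweep that ends at $\Xi$ is itself a sweep. Applying Eq. (10) or (12) to it gives

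$$x-x^*(\Xi)\le q_{\max}[t_f^*-t^*(\Xi)].$$

For Eq. (12) we have used $1-(q/\Gamma_1)(e^{\Gamma_1(t_f^*-t)}-1)=\exp(-\int_t^{t_f^*}q\,dt')$, which follows by differentiation. Equation (14) now gives $s\ge1-\Xi-x>s_c$. The competitor must therefore reach $\xi_f$ no later than it reaches $s_c$, and at $\xi_f$ it has at most $N_f^*$ atoms.

*Loading time* – Let loading for a time $t_L$ give $N_0=N_\infty(1-e^{-t_L/\tau_M})$ at fixed $\xi_0$, and write $X(t_L)=\ln N_0$. Choose any $t_L^*$ and start the sweep with

$$q_0=X'(t_L^*)=\big[\tau_M(e^{t_L^*/\tau_M}-1)\big]^{-1}.\tag{15}$$

Then **Theorems 1 and 2 hold with all times measured from the start of loading, and with the competitor free to choose its own $t_L$.**

Only the initial values of $\Phi$ and $\Psi$ need checking. Since $X$ is concave in $\ln t_L$ and $p(\xi_0)q_0=\lambda$, evaporation begins with

$$\Phi\le\lambda t_L^*(\ln y+1-y)\le0,\qquad y=ct_L/t_L^*.$$

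The initial value of $\Psi$ has $t_L$-derivative $e^{-\Gamma_1t_L}[1-(\Gamma_1+X')/(N_0S(\xi_0))]$. The ratio in brackets decreases with $t_L$ and equals one at $t_L^*$. So the initial $\Psi$ is smallest at $t_L^*$, as required.

*Atom flux* – Let $t_d$ be the dead time per cycle. Under (C), a sweep with $\lambda=1/(t_f^*+t_d)$ maximizes $N_f/(t_f+t_d)$ over all protocols and durations. Indeed, with $\theta=\lambda t_f^*\le1$, Eq. (10) gives

$$\frac{N_f}{N_f^*}\le\Big(\frac{t_f}{t_f^*}\Big)^\theta\le1-\theta+\theta\,\frac{t_f}{t_f^*}=\frac{t_f+t_d}{t_f^*+t_d}.$$

Under (V), integrating Eq. (5) over an evaporation of length $t_e$ turns Eq. (15) into a relation that contains no trap parameters:

$$\tau_M(e^{t_L/\tau_M}-1)=\frac{e^{\Gamma_1t_e}}{\lambda}+\frac{e^{\Gamma_1t_e}-1}{\Gamma_1}.\tag{16}$$

The rates quoted in Ref. [1] correspond to $\tau_M=2.5$ s and $1/\Gamma_1=25$ s. With $t_e=12$ s and $\lambda=1/(t_L+t_e)$, Eq. (16) gives $t_L\approx7.5$ s, close to the 7 s used there. This is only a consistency check, since it omits Majorana and three-body loss.

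### E. Efficiency versus evaporation time

Suppose that Eq. (1) holds, the depth is independently adjustable, and background collisions are the only loss. Rule (4) then selects the largest $K$, that is, the available trap in which the cloud is hottest. Equations (5) and (9) become

$$\Gamma_{\rm el}\,e^{-\eta}\,\frac{w^2+1}{w^2-3}=\frac{\Gamma_1}{1-e^{-\Gamma_1(t_\infty-t)}},\tag{17}$$

where the constant $t_\infty>t_f^*$ replaces $q_0$. Roughly, the optimal $\eta$ is the logarithm of the number of collisions, at the present rate, in the shorter of the vacuum lifetime and $t_\infty-t$.

Equation (9) also reads $S=Ke^{-w}(w^2+1)/(w^2-3)$. Inserting this in Eq. (13), with $\kappa=d\ln K/d\xi$, gives

$$\frac{dw}{d\xi}=\frac{(w^2+1)\,[\kappa(w^2-3)-w+1]}{(w^2+2w-1)(w^2-2w+3)}.\tag{18}$$

As in Ref. [13], background loss drops out of this equation. The remaining variables obey

$$\frac{d\ln q}{d\xi}=(q+\Gamma_1)\frac{dt}{d\xi}=h-\frac1G=\frac{w^2+1}{(w^2-3)(w^2+2w-1)},$$

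$$\ln\frac{N_0}N=\Gamma_1t+\int\frac{d\xi}G.$$

A static power-law trap has $\kappa=1-2/a$. For a harmonic trap with $w_0>3$ and $q_0>0$, the integrals are elementary:

$$\frac q{q_0}=\frac{w(w-3)(w_0^2-3)}{w_0(w_0-3)(w^2-3)},\qquad e^{\Gamma_1t}=\frac{q\,(q_0+\Gamma_1)}{q_0\,(q+\Gamma_1)},$$

$$\ln\frac{N_0}{N}=\Gamma_1t+\frac35\Big[3\ln(w-3)+\ln(w^2+1)-4\arctan w\Big]_{w_0}^{w}.\tag{19}$$

Equation (9) relates $q_0$ to $w_0$ and gives the temperature reached. By Theorem 2, Eq. (19) is the exact upper limit on the efficiency for that temperature and duration.

The gain over constant-$\eta$ ramps is unbounded. Take a static trap with $\kappa>0$, and a sweep that starts with $h<\kappa$. Let $\Delta\xi=\xi_f-\xi_0$ grow, with $w_+$ large enough not to bind. Equation (18) makes $w$ increase, with $dw/d\xi=\kappa+O(1/w)$. Since $h-1/G=O(w^{-2})$, both $q$ and the duration stay bounded. The loss is $\kappa^{-1}\ln w+O(1)$.

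A constant-$\eta$ ramp must cover the first unit of $\xi$ within the same bounded duration. By Eq. (1), this requires $w\le\bar w$ for some $\bar w$ independent of $\xi_f$. Such a ramp has $L\ge1/(\bar w+2)$ throughout. Thus

$$\frac{N_f^*}{N_0}\asymp(\Delta\xi)^{-1/\kappa},\qquad\text{whereas}\qquad\frac{N_f^{\rm const}}{N_0}\le e^{-\Delta\xi/(\bar w+2)}.$$

This comparison is asymptotic within the model. In a real gas it is cut off by three-body loss or degeneracy.

## V. Conclusion

For the hardware classes (C) and (V), one forward sweep determines a globally optimal evaporation sequence, and Eq. (15) extends it to MOT loading. This strengthens the stationarity test of Ref. [1] in three ways. The comparison includes every ramp shape, the only quantity left to tune is $q_0$, and each optimum bounds the yield at all other durations.

The results have limits. They assume a classical, ergodic gas, so they approximate the approach to the transition and do not describe condensate growth. When the shape of a hybrid trap is optimized freely in the presence of three-body or Majorana loss, Theorem 3(a) restricts the search to sweeps but does not certify each one. The rf stage of Ref. [1] has $\eta\approx7$ in a quadrupole trap, which is too shallow for Eq. (1) and calls for the rates in the Appendix. Whether these sweeps raise the measured yield of that apparatus remains to be tested.

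## Appendix: Shallow cuts and spilling

Consider a static trap of any shape with background loss. The truncated distribution of Ref. [6] has occupation $ze^{-\epsilon/T}$ below the cut. Let $a_\eta\le a$ and $V_\eta$ be the mean and variance of $\epsilon/T$ in this distribution. Let $\gamma_{\rm ev}\propto z$ be the evaporation rate per atom, and $E_\eta T$ the energy of an evaporated atom.

Moving the cut at fixed $(z,T)$ changes the number and energy by exactly the spilled amounts. The velocity of the cut therefore cancels from the balance equations, as noted in Ref. [9]. What remains is

$$\frac{\dot z}z+a_\eta\frac{\dot T}T=-\gamma_{\rm ev}-\Gamma_1,\qquad V_\eta\frac{\dot T}T=-(E_\eta-a_\eta)\gamma_{\rm ev}.$$

Define $N=z\zeta$, the number in the untruncated distribution, and $C=d(aT)/dT$. Since $\dot\xi=-C\dot T/T$, Eq. (2) holds with

$$A=\frac{C\,(E_\eta-a_\eta)\,\gamma_{\rm ev}}{V_\eta},\qquad \Gamma_{\rm ev}=\gamma_{\rm ev}+\frac{(a-a_\eta)A}{C}.$$

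Both are nonnegative and proportional to $N$ at fixed $(\xi,\eta)$. Theorems 2 and 3(a) therefore apply at any depth, with the peak occupation $z$ at the final temperature as the quantity maximized. The model allows the cut to rise. If only falling cuts are admitted, Eq. (12) remains valid, and it is attained whenever the sweep's cut falls.
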